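\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inj}{\mathrm{inj}}

\begin{document}

\title{Isoperimetric Bounds on Convex Manifolds\\ via a Random Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of E.~Milman's Riemannian versions of the isoperimetric bounds of Bobkov and of Kannan--Lov\'asz--Simonovits. Both follow from one criterion: if a convex domain of non-negative Ricci curvature has a subset of measure $3/4$ in which no minimizing geodesic spends more than length $L$, then its Cheeger constant is at least $1/(160L)$. The criterion is proved by watching a random geodesic, supplied by the displacement convexity of entropy, during two intervals of time. Neither isoperimetric minimizers nor localization are used, and the smoothness and approximation hypotheses of the original theorems become unnecessary.
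\end{abstract}

\section{Introduction}

The subject of this note is the Riemannian form of the following result of Bobkov \cite{Bobkov}, quoted in the version given in \cite{MilmanRole}.

\begin{thm*}[Bobkov]
There is a universal $c>0$ such that every bounded convex domain $K\subset\Real^n$ and every point $x_0\in\Real^n$ satisfy
\[
D_{Che}(K)\geq \frac{c}{\sqrt{E_{x_0}S_{x_0}}}~.
\]
\end{thm*}

The notation makes sense for a bounded domain $K$ in any Riemannian manifold $(M,g)$ with geodesic distance $d$. Let $\mu$ be the normalized volume on $K$ and let $X$ be a random point with law $\mu$. The mean and the standard deviation of $d(X,x_0)$ are denoted by $E_{x_0}$ and $S_{x_0}$. For a Borel set $A\subset K$, put $A_\eps=\{x\in K \,;\, d(x,A)<\eps\}$. The boundary measure of $A$ and the Cheeger constant of $K$ are
\[
\mu^+(A)=\liminf_{\eps\to0}\frac{\mu(A_\eps\setminus A)}{\eps}~,\qquad
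D_{Che}(K)=\inf_{0<\mu(A)<1}\frac{\mu^+(A)}{\min(\mu(A),1-\mu(A))}~.
\]
A set is \emph{geodesically convex} if it contains some minimizing geodesic between any two of its points.

\medskip

Bobkov argued by localization. E.~Milman \cite{MilmanRole} rederived the theorem from a bound of Kannan, Lov\'asz and Simonovits \cite{KLS}, and in \cite{Milman} he carried both results over to manifolds. His proof reduces the problem to sets of measure $1/2$, invokes the existence and regularity of an isoperimetric minimizer, and applies the Heintze--Karcher theorem to its boundary. To reach Bobkov's bound, it then intersects $K$ with a ball, approximates the intersection by smooth convex domains, and integrates a $CAT(\kappa)$ estimate on the length of chords.

Two other routes have appeared since. A Euclidean proof by comparison with a Gaussian measure is given in \cite{MilmanGauss}; it rests on stability theorems for the Cheeger constant, which again come from the study of minimizers. Localization itself was extended to manifolds by Klartag \cite{Klartag}, and was applied to an inequality from \cite{KLS} by Goyal and Shetty \cite{GoyalShetty}. It could be used for the theorems below as well, but it requires a regularity and disintegration theory for the rays of the Monge problem.

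\medskip

We prove the two theorems of \cite{Milman} without any of these tools. The first involves the following quantity.

\begin{dfn*}
For $x\in K$, let $\theta_K(x)$ be the supremum of the lengths of the minimizing geodesics that lie in $K$ and have midpoint $x$.
\end{dfn*}

\begin{thm}[Generalized KLS bound]\label{thm:KLS}
Let $K$ be a bounded geodesically convex domain in a complete Riemannian manifold of non-negative Ricci curvature. Then
\[
D_{Che}(K)\geq\frac{1}{640\;\E\theta_K(X)}~.
\]
\end{thm}

The second is the main result of \cite{Milman}. When $\kappa=0$, we read $1/\sqrt\kappa$ as $+\infty$.

\begin{thm}[Generalized Bobkov bound]\label{thm:main}
Let $K$ be a bounded geodesically convex domain in a complete Riemannian manifold $(M,g)$ of non-negative Ricci curvature. Suppose that the sectional curvatures of $M$ are at most $\kappa\geq0$, and that at least one of the following holds:
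\begin{enumerate}
\item[(A)] $\inj(M)\geq\pi/\sqrt\kappa$;
\item[(B)] no geodesic loop in $M$ is shorter than $2\pi/\sqrt\kappa$;
\item[(C)] $M$ is compact, oriented, of even dimension and of positive sectional curvature.
\end{enumerate}
Then for every $x_0\in M$ with $E_{x_0}<\pi/(2\sqrt\kappa)$,
\begin{equation}\label{eq:main}
D_{Che}(K)\geq\frac{1}{2560}\,\frac{\sqrt{1-\frac2\pi E_{x_0}\sqrt\kappa}}{\sqrt{E_{x_0}S_{x_0}}}~.
\end{equation}
\end{thm}

\begin{rem}
Theorem 1.2 of \cite{Milman} assumes in addition that $\partial K$ is $C^2$, that $E_{x_0}+2S_{x_0}<\pi/(2\sqrt\kappa)$, and that $K\cap B(x_0,E_{x_0}+2S_{x_0})$ can be approximated from outside by smooth geodesically convex domains. None of this is needed here. We have not tried to optimize the numerical constants.
\end{rem}

Both theorems are consequences of one criterion. Call a Borel set $G\subset M$ \emph{$L$-thin} if for every unit-speed minimizing geodesic $\sigma:[0,\ell]\to M$ lying in $K$, the set $\{s \,;\, \sigma(s)\in G\}$ has Lebesgue measure at most $L$.

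\begin{thm}\label{thm:thin}
Let $K$ be as in Theorem \ref{thm:KLS} and let $L>0$. If $K$ contains an $L$-thin set $G$ with $\mu(G)\geq3/4$, then $D_{Che}(K)\geq 1/(160L)$.
\end{thm}

The idea is to transport a set $A$ of measure $v\leq1/2$ onto the whole of $K$ in unit time. Let $T$ be defined by $v^T=1/2$. By time $T$, half of the mass has left $A$. During the final interval of length $T/4$, the mass is almost uniformly distributed, so most of it lies in $G$, and this limits its typical speed to about $L/T$. Since geodesics have constant speed, the same limit is in force at the start. A fixed proportion of the mass therefore leaves $A$ after travelling a distance of order $L$, whatever the value of $v$, and this forces $A$ to have a large boundary.

Apart from textbook comparison geometry, the only result we quote in the proofs is the displacement convexity of entropy, due to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}. The closest precedents for our use of it are the local Poincar\'e inequalities of Lott--Villani \cite{LottVillani} and Rajala \cite{Rajala}. They also integrate along transport geodesics of bounded density, and control the speed by the diameter of a ball. The step we have not found in the literature is the control of the speed through the final time interval. The choice of an annulus as the set $G$ in Theorem \ref{thm:main} follows \cite{MilmanRole,Milman,MilmanGauss}.

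\medskip

Section \ref{sec:warm} constructs the random geodesic. Theorems \ref{thm:thin} and \ref{thm:KLS} are proved in Section \ref{sec:KLS}. Section \ref{sec:annulus} shows that annuli are thin, and Section \ref{sec:main} deduces Theorem \ref{thm:main} and a local variant.

\section{Warm Up}\label{sec:warm}

From now on $(M,g)$ is a smooth, complete, connected Riemannian manifold of non-negative Ricci curvature, $K\subset M$ is a non-empty, bounded, open, geodesically convex set, and $B(x,R)$ is an open geodesic ball. A coupling $(Y_0,Y_1)$ of two probability measures is \emph{optimal} if it minimizes $\E\, d(Y_0,Y_1)^2$. We recall the following standard theorem (\cite{McCann} and \cite[Sections 3--6]{CMS}; see also \cite[Chapter 17]{Villani}).

\begin{thm}[McCann; Cordero-Erausquin--McCann--Schmuckenschl\"ager]\label{thm:CMS}
Two compactly supported probability measures on $M$ with bounded densities $\rho_0,\rho_1$ have a unique optimal coupling $(Y_0,Y_1)$. Almost surely, there is exactly one minimizing geodesic $(Y_t)_{t\in[0,1]}$ of constant speed from $Y_0$ to $Y_1$. Each $Y_t$ has a density $\rho_t$, and
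\[
\int\rho_t\log\rho_t\,d\vol\leq(1-t)\int\rho_0\log\rho_0\,d\vol+t\int\rho_1\log\rho_1\,d\vol~.
\]
\end{thm}

This is a volume comparison statement, the transport form of the Brunn--Minkowski inequality. If $Y_0$ and $Y_1$ take values in $K$, then so does $Y_t$, by uniqueness of the geodesic and convexity of $K$. We may then take densities and integrals with respect to $\mu$, as this adds $\log\vol(K)$ to both sides.

The next lemma is all that we retain from Theorem \ref{thm:CMS}. It is known, as is the conditioning argument which proves it; see \cite[Chapter 19]{Villani} and \cite[Section 3]{Rajala}.

\begin{lem}\label{lem:geodesic}
Let $A\subset K$ be a Borel set with $v=\mu(A)>0$. There is a random minimizing geodesic $\gamma:[0,1]\to K$ of constant speed, with $\gamma(0)\in A$, such that
\begin{equation}\label{eq:density}
\P(\gamma(t)\in B)\leq v^{t-1}\mu(B)\qquad\text{for all $t\in[0,1]$ and all Borel $B\subset K$.}
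\end{equation}
\end{lem}

\begin{proof}
Let $\gamma(t)=Y_t$ be given by Theorem \ref{thm:CMS} for the measures $\mu|_A/v$ and $\mu$. Fix $t$ and $B$ with $p=\P(\gamma(t)\in B)>0$, and condition on the event $\gamma(t)\in B$. The pair $(\gamma(0),\gamma(1))$ remains an optimal coupling of its new marginals, since a cheaper one could be substituted for it in the original coupling. Theorem \ref{thm:CMS} thus applies to the conditioned geodesic.

With respect to $\mu$, the conditional densities at times $0$ and $1$ are at most $1/(pv)$ and $1/p$. The conditional density $f$ at time $t$ vanishes outside $B$, so Jensen's inequality gives the first of the inequalities
\[
\log\frac1{\mu(B)}\leq\int f\log f\,d\mu\leq(1-t)\log\frac1{pv}+t\log\frac1p~.
\]
Hence $p\,v^{1-t}\leq\mu(B)$.
\end{proof}

\section{Proof of Theorems \ref{thm:thin} and \ref{thm:KLS}}\label{sec:KLS}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
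Let $K=A\cup C\cup A'$ be a partition into Borel sets with $d(A,A')\geq\eps>0$. We claim that
\begin{equation}\label{eq:three}
\mu(C)\geq\frac{\eps}{160L+5\eps}\,\min(\mu(A),\mu(A'))~.
\end{equation}
By symmetry we may assume that $0<v:=\mu(A)\leq\mu(A')$. Then $v\leq1/2$, so $v^T=1/2$ for some $T\in(0,1]$. Let $\gamma$ be the geodesic of Lemma \ref{lem:geodesic} and let $\ell$ be its random length, which is also its speed.

\smallskip
\emph{The final interval.} For $t\in I:=[1-T/4,1]$, inequality (\ref{eq:density}) gives
\[
\P(\gamma(t)\notin G)\leq \frac{v^{-T/4}}{4}=\frac{2^{1/4}}4<\frac3{10}~.
\]
So the proportion of $I$ which $\gamma$ spends outside $G$ has mean at most $3/10$. If $\ell T>16L$, the arc $\gamma|_I$ is longer than $4L$, and since $G$ is $L$-thin this proportion exceeds $3/4$. By Markov's inequality,
\[
\P(\ell T>16L)\leq\frac{3/10}{3/4}=\frac25~.
\]

\emph{The initial interval.} At time $T$, inequality (\ref{eq:density}) gives
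\[
\P(\gamma(T)\notin A')\leq v^{T-1}\big(v+\mu(C)\big)=\frac12+\frac{\mu(C)}{2v}~.
\]
Therefore, with probability at least $\frac1{10}-\frac{\mu(C)}{2v}$, the arc $\gamma|_{[0,T]}$ has length at most $16L$ and runs from $A$ to $A'$. Such an arc spends length at least $\eps$ in the set $\{0<d(\cdot,A)<\eps\}\cap K\subset C$, so the proportion of $[0,T]$ which it spends in $C$ is at least $\eps/(16L)$. Taking expectations and using (\ref{eq:density}) once more, we get
\[
\frac{\eps}{16L}\Big(\frac1{10}-\frac{\mu(C)}{2v}\Big)\leq\frac1T\int_0^T\P(\gamma(t)\in C)\,dt\leq\frac{\mu(C)}{v}~.
\]
This rearranges to (\ref{eq:three}).

\smallskip
Now let $A\subset K$ be any Borel set with $m:=\min(\mu(A),1-\mu(A))>0$. Take $C=A_\eps\setminus A$ and $A'=K\setminus A_\eps$. The minimum in (\ref{eq:three}) is at least $m-\mu(C)$, whence $\mu(A_\eps\setminus A)/\eps\geq m/(160L+6\eps)$. Let $\eps\to0$.
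\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLS}]
Put $L=4\,\E\theta_K(X)$ and $G=\{x\in K \,;\, \theta_K(x)\leq L\}$, so that $\mu(G)\geq3/4$ by Markov's inequality. A unit-speed minimizing geodesic $\sigma:[0,\ell]\to K$ satisfies $\theta_K(\sigma(s))\geq2\min(s,\ell-s)$. It can therefore be in $G$ only within distance $L/2$ of one of its two ends. Thus $G$ is $L$-thin, and Theorem \ref{thm:thin} applies.
\end{proof}

\section{Estimating Lengths in an Annulus}\label{sec:annulus}

Fix $x_0\in M$ and write $r=d(x_0,\cdot)$. Suppose that the sectional curvatures of $M$ are at most $\kappa\geq0$. We use three classical facts, for which see \cite[Chapter 6]{Petersen} or \cite{CheegerEbin}.
\begin{enumerate}
\item[(i)] (Klingenberg) Each of the conditions (B) and (C) of Theorem \ref{thm:main} implies (A).
\item[(ii)] (Convexity radius) If (A) holds and $R<\pi/(2\sqrt\kappa)$, then every minimizing geodesic with endpoints in $B(x_0,R)$ lies in $B(x_0,R)$.
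\item[(iii)] (Hessian comparison) If (A) holds, then $r^2$ is smooth on $B(x_0,\pi/(2\sqrt\kappa))$ and satisfies there $\mathrm{Hess}(r^2)\geq2\,(u\cot u)\,g$, where $u=r\sqrt\kappa$ and $u\cot u$ is read as $1$ at $u=0$.
\end{enumerate}

\begin{prop}\label{prop:annulus}
Assume (A), let $0\leq R_1<R_2<\pi/(2\sqrt\kappa)$, and put $a=1-\frac2\pi R_2\sqrt\kappa$. Then the annulus $\{R_1\leq r<R_2\}$ is $L$-thin with
\[
L=2\sqrt{\frac{R_2^2-R_1^2}{a}}~.
\]
\end{prop}

\begin{proof}
Let $\sigma$ be a unit-speed minimizing geodesic, let $J$ be the set of times at which it lies in $B(x_0,R_2)$, and let $\varphi(s)=r(\sigma(s))^2$. Since $u\cot u\geq\cos u\geq1-\frac2\pi u$ on $[0,\pi/2]$, facts (ii) and (iii) show that
\begin{equation}\label{eq:convex}
\text{$J$ is an interval, and $\varphi(s)-as^2$ is convex on $J$.}
\end{equation}
In particular $J$ splits into at most two intervals, on each of which $\varphi$ is strictly monotone. Let $s,t$ belong to the same one, with $\varphi(s)<\varphi(t)$. The derivative of $\varphi$ at $s$ in the direction of $t$ is non-negative, so (\ref{eq:convex}) yields $a(t-s)^2\leq\varphi(t)-\varphi(s)$. If $\sigma(s)$ and $\sigma(t)$ are in the annulus, the right-hand side is at most $R_2^2-R_1^2$, and so $|t-s|\leq L/2$. Each of the two intervals thus contributes length at most $L/2$.
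\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (i) we may assume (A). Write $E=E_{x_0}$, $S=S_{x_0}$ and $q=1-\frac2\pi E\sqrt\kappa\in(0,1]$. Note that $E,S>0$, as $r$ is continuous and not constant on $K$. By Theorem \ref{thm:thin}, it suffices to find a set $G\subset K$ with $\mu(G)\geq3/4$ which is $16\sqrt{ES/q}$-thin.

If $4S\geq qE$, take $G=K\cap B(x_0,4E)$. Markov's inequality gives $\mu(G)\geq3/4$. A minimizing geodesic spends in $G$ a length of at most $\mathrm{diam}(G)\leq8E\leq16\sqrt{ES/q}$.

If $4S<qE$, put $R_1=E-2S>0$ and $R_2=E+2S$, and take $G=K\cap\{R_1\leq r<R_2\}$. Chebyshev's inequality gives $\mu(G)\geq3/4$. Moreover,
\[
a=1-\frac2\pi R_2\sqrt\kappa=q-\frac4\pi S\sqrt\kappa\geq q-\frac q\pi E\sqrt\kappa\geq\frac q2~,
\]
and in particular $R_2<\pi/(2\sqrt\kappa)$. Since $R_2^2-R_1^2=8ES$, Proposition \ref{prop:annulus} shows that $G$ is $8\sqrt{ES/q}$-thin.
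\end{proof}

The upper curvature bound entered only through (\ref{eq:convex}), so it may be localized. Let $M_\kappa$ be the simply connected surface of constant curvature $\kappa$. In a $CAT(\kappa)$ space \cite{BH}, every geodesic triangle of perimeter less than $2\pi/\sqrt\kappa$ has the following property: the distance from a vertex to a point of the opposite side is at most the corresponding distance in the triangle of $M_\kappa$ with the same side lengths.

\begin{thm}\label{thm:local}
Let $K$ be as in Theorem \ref{thm:KLS}, and let $x_0\in M$ and $\kappa\geq0$ satisfy $E_{x_0}<\pi/(2\sqrt\kappa)$. Suppose that $x_0$ and $K\cap B(x_0,E_{x_0}+2S_{x_0})$ are contained in a geodesically convex set $\Omega$ such that $(\Omega,d)$ is $CAT(\kappa)$. Then (\ref{eq:main}) holds.
\end{thm}

\begin{proof}
Only the second case of the preceding proof needs attention. There $G\subset\Omega\cap B(x_0,R_2)$, so it is enough to verify (\ref{eq:convex}) for a unit-speed minimizing geodesic $\sigma:[0,\ell]\to K$ and
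\[
J=\{s\in(0,\ell) \,;\, \sigma(s)\in\Omega\cap B(x_0,R_2)\}~.
\]
Let $s<t$ be in $J$. As a proper subarc of a minimizing geodesic, $\sigma|_{[s,t]}$ is the only minimizing geodesic between its endpoints, and so it lies in $\Omega$. The triangle with vertices $x_0,\sigma(s),\sigma(t)$ has perimeter less than $4R_2<2\pi/\sqrt\kappa$. Let $\bar\varphi:[s,t]\to\Real$ be the counterpart of $\varphi$ for the comparison triangle in $M_\kappa$. Facts (ii) and (iii), applied in $M_\kappa$, show that $\bar\varphi<R_2^2$ and that $\bar\varphi(w)-aw^2$ is convex. We have $\varphi\leq\bar\varphi$ on $[s,t]$, with equality at both ends. Hence $[s,t]\subset J$, and the graph of $\varphi(w)-aw^2$ lies below its chord over $[s,t]$. This is (\ref{eq:convex}).
\end{proof}

\begin{rem}
Theorem \ref{thm:local} corresponds to \cite[Theorem 5.1]{Milman}. The hypotheses there provide convex domains containing $K\cap B(x_0,E_{x_0}+2S_{x_0})$ which are $CAT(\kappa_\eps)$, with $\kappa_\eps\to\kappa$. When they contain $x_0$, as they do if $x_0\in K$, we may take them for $\Omega$ and let $\eps\to0$.

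A local statement does need some condition linking $x_0$ to the region where the curvature is bounded, although none is made explicit in \cite[Theorem 5.1]{Milman}. Indeed, close a half-infinite cylinder of radius $1$ with a smooth, convex, rotationally symmetric cap, and let $x_0$ be the pole. Let $K$ be an ellipse with a fixed center far from the cap, with semi-axis $1$ around the cylinder and $\delta$ along it. Then $K$ is flat and convex, $E_{x_0}$ does not depend on $\delta$, $S_{x_0}=\delta/2$, and $D_{Che}(K)\leq4/\pi$. So (\ref{eq:main}) with $\kappa=0$ fails for small $\delta$, with any constant. This does not affect Theorem \ref{thm:main}, in which $x_0$ is an arbitrary point of $M$.
\end{rem}

\begin{rem}
The Ricci curvature was used only for the convexity of entropy along geodesics in $K$. That convexity also holds relative to a probability measure $\mu=e^{-\psi}\vol|_K$ with $\psi$ smooth and $\mathrm{Ric}+\mathrm{Hess}\,\psi\geq0$ \cite{CMS2}, so the proofs apply to such measures as well.
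\end{rem}

\end{document}
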